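\documentclass[11pt,oneside,reqno]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Ball--Nazarov Inequalities of Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
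Let $F_K(t)$ be the standard Gaussian measure of the $t$-neighborhood of a convex set $K\subset\R^d$. By theorems of Ball and Nazarov, the largest possible value of $F_K'(0)$ is of order $d^{1/4}$. The higher derivatives at $0$ are the Gaussian Minkowski functionals of $K$, and their largest possible size has been unknown. We determine it for every order $j\geq2$. The answer is $d^{(j-1)/2}$, which exceeds the natural guess $d^{j/4}$ as soon as $j\geq3$. More generally, we find the maximal order of $\sup_{t\geq0}|F_K^{(j)}(t)|$ over polytopes with $m$ facets, jointly in $d$ and $m$. In particular, it is $O((\log m)^{j/2})$ in every dimension. Already for $j=1$, this extends Nazarov's inequality to Euclidean neighborhoods of any radius, and gives an anti-concentration inequality for the likelihood ratio statistic under many linear inequality constraints. The proof decomposes the complement of $K$ into normal rays, finds the exact scale on which the Gaussian mass varies along each ray, and bounds the total mass at each scale in polar coordinates.

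\medskip

\section{Introduction and main results}

Bounds on the Gaussian measure of a thin layer around a convex set are a basic tool in multivariate normal approximation (\citet{Be03}), in learning theory (\citet{KOS08}) and in high-dimensional inference (\citet{CCK17a}). Let $Z\sim N(0,I_d)$, $d\geq2$. For a non-empty closed convex set $K\subset\R^d$ and $t\geq0$, put
\[
K^t:=\{z\in\R^d:\dist(z,K)\leq t\},\qquad F_K(t):=P(Z\in K^t).
\]
Derivatives of $F_K$ at $0$ are always taken from the right.

The first derivative $F_K'(0)$, the Gaussian perimeter of $K$, is well understood. \citet{Ba93} proved that
\begin{equation}\label{eq:ball}
F_K'(0)\leq Cd^{1/4}
\end{equation}
with an absolute constant $C$, and \citet{Na03} showed that random polytopes attain this order. See \citet{Ra19} for an improved constant. If $K$ is an intersection of $m\geq3$ half-spaces, then another inequality of Nazarov (see \citet{KOS08} and \citet{CCK17b}) gives
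\begin{equation}\label{eq:nazarov}
F_K'(0)\leq C\sqrt{\log m}.
\end{equation}

The higher derivatives
\[
\cM_j(K):=F_K^{(j)}(0),\qquad j\geq1,
\]
are the \emph{Gaussian Minkowski functionals} of $K$. They are the coefficients of the Gaussian tube formula. Through the Gaussian kinematic formula, they also determine the expected Euler characteristic of the set on which a smooth vector-valued Gaussian field lies in $K$ (\citet{Ta06}, \citet{AT07}). Much less is known about their size. Ehrhard's inequality bounds $\cM_2(K)$ from above in terms of $F_K(0)$ and $\cM_1(K)$ (see \citet{KM17}), but not from below. For polytopes, \citet{FKLZ23} bounded the first three derivatives of the Gaussian measure under translations, with assumptions on the angles between facets at the third order. We are not aware of any two-sided bound on $\cM_j(K)$, $j\geq2$, that is uniform over convex sets and has the correct dependence on $d$.

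Two questions therefore remain. First, what is the analog of \eqref{eq:ball} for $j\geq2$? The extremal sets for \eqref{eq:ball} gain a constant amount of mass within distance $d^{-1/4}$, so one may expect the answer $d^{j/4}$. Second, does the logarithmic bound \eqref{eq:nazarov} persist for higher derivatives and for $t>0$? Note that $K^t$ is in general not a polytope, so that \eqref{eq:ball} and \eqref{eq:nazarov} give only $F_K'(t)\leq C(d\wedge m)^{1/4}$.

We answer both questions. For an integer $m\geq3$, let $\cK_{d,m}$ be the class of non-empty intersections of at most $m$ closed half-spaces of $\R^d$. We call them polytopes even if they are unbounded. Let $\cK_{d,\infty}$ be the class of all non-empty closed convex sets. For $3\leq m\leq\infty$, define
\begin{equation}\label{eq:Psi}
L:=\sqrt{d\wedge\log m},\qquad
\Psi_j(d,m):=
\begin{cases}
L\wedge d^{1/4}, & j=1,\\
L^{j-2}\,(L^2\wedge\sqrt d), & j\geq2.
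\end{cases}
\end{equation}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $d\geq2$, $3\leq m\leq\infty$ and $K\in\cK_{d,m}$. Then $F_K$ is infinitely differentiable on $[0,\infty)$, and for every $j\geq1$,
\begin{equation}\label{eq:upper}
\sup_{t\geq0}|F_K^{(j)}(t)|\leq C_j\Psi_j(d,m),
\end{equation}
where $C_j$ depends only on $j$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $d\geq2$ and $3\leq m\leq\infty$. For every $j\geq1$,
\begin{equation}\label{eq:lower}
\sup_{K\in\cK_{d,m}}\,\sup_{t\geq0}|F_K^{(j)}(t)|\geq c_j\Psi_j(d,m),
\end{equation}
where $c_j>0$ depends only on $j$.
\end{theorem}

The case $m=\infty$ settles the first question.

\begin{corollary}[Gaussian Minkowski functionals]\label{cor:gmf}
For all $d\geq2$ and $j\geq2$,
\[
c_j\,d^{(j-1)/2}\leq\sup_{K\in\cK_{d,\infty}}|\cM_j(K)|\leq C_j\,d^{(j-1)/2}.
\]
\end{corollary}

\begin{remark}
(a) The maximal orders of $\cM_1,\cM_2,\cM_3,\cM_4,\dots$ are thus
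\[
d^{1/4},\quad d^{1/2},\quad d,\quad d^{3/2},\quad\dots,
\]
and the guess $d^{j/4}$ fails for every $j\geq3$. The proof of Theorem \ref{thm:lower} explains why. For a suitable random polytope with facets at distance about $r$ from the origin, $F_K'$ starts at a height of order $r\wedge(\sqrt d/r)$ and loses a fixed fraction of it within a distance of order $1/r$. The height is largest for $r\asymp d^{1/4}$, while the derivatives of $F_K$ of order $j\geq3$ are largest for $r\asymp\sqrt d$.

(b) Since $\Psi_j(d,m)\leq(\log m)^{j/2}$, Theorem \ref{thm:upper} answers the second question positively, with no condition on the angles between facets. By Theorem \ref{thm:lower}, the order $(\log m)^{j/2}$ is attained whenever $\log m\leq\sqrt d$.

(c) For $j=1$, the upper bound is known if $m=\infty$ or $t=0$, and the lower bound comes from Nazarov's construction (see also \citet{Li15}). We include these cases only for completeness. We do not determine the best constants or their growth in $j$. For finite $m$, the lower bound concerns the supremum over $t$, and we do not claim that it is attained at $t=0$.

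(d) The joint use of normal and polar coordinates, as well as the use of random polytopes, is due to \citet{Na03}. The proof of \eqref{eq:nazarov} compares the Gaussian integral over a facet with the measure of the region lying above it, and discards distant facets by a union bound. \citet{FKLZ23} extended that argument to faces of codimensions two and three. We need it in all codimensions at once, because faces of every codimension $k$ contribute when $t>0$. The relevant faces may then lie at distance $r\asymp\sqrt{k\log m}$ from the origin. The main point is that the mass above such a face varies on the scale $\sqrt k/r$, rather than $1/r$ (Lemma \ref{lem:ray}), and the two factors $\sqrt k$ cancel.
\end{remark}

We next state a statistical consequence. Let $X\sim N(\mu,\Sigma)$ in $\R^d$, where $\Sigma$ is known and positive definite, and let $\Theta\in\cK_{d,m}$ with $m<\infty$. The likelihood ratio test of the hypothesis $\mu\in\Theta$, which consists of $m$ linear inequalities, rejects for large values of
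\[
T:=\min_{\theta\in\Theta}|\Sigma^{-1/2}(X-\theta)|.
\]

\begin{corollary}[Anti-concentration of the likelihood ratio statistic]\label{cor:lr}
There is an absolute constant $C$ such that, for all $d,\mu,\Sigma$ and $\Theta$ as above,
\[
\sup_{t\geq0}P(t<T\leq t+\varepsilon)\leq C\varepsilon\sqrt{\log m},\qquad\varepsilon>0.
\]
Moreover, the density of $T$ on $(0,\infty)$ is Lipschitz with constant $C\log m$.
\end{corollary}

\begin{remark}[Statistical implication]
An error $\varepsilon$ in a positive critical value changes the rejection probability by $O(\varepsilon\sqrt{\log m})$, under the null hypothesis as well as under every alternative. For the maximum of the $m$ standardized constraint violations, this is Nazarov's inequality. Corollary \ref{cor:lr} shows that the same stability holds for the likelihood ratio statistic, however many constraints are active.
\end{remark}

\paragraph{Organization.} Section \ref{sec:lem} introduces normal coordinates and states three lemmas. Section \ref{sec:upper} derives Theorem \ref{thm:upper} and the two corollaries, and Section \ref{sec:lower} is devoted to Theorem \ref{thm:lower}. The lemmas are proved in Section \ref{sec:prooflem}. Section \ref{sec:app} collects some elementary estimates.

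\paragraph{Notation.} We write $x\cdot y$ for the inner product, $|x|$ for the Euclidean norm, $\cH^k$ for the $k$-dimensional Hausdorff measure, $a\wedge b$ for the minimum, and $r_+=\max\{r,0\}$. The densities of $Z$ and $|Z|$ are $\phi_d$ and $p_d$. The standard normal distribution function is $\Phi$, and $\bar\Phi=1-\Phi$. The letters $c,C$ stand for positive absolute constants, and $c_j,C_j$ for positive constants depending only on $j$. Their values may change at each occurrence.

\section{Lemmas}\label{sec:lem}

Throughout this section, $K\in\cK_{d,m}$ is fixed. Every $z\notin K$ has a unique representation $z=x+su$, where $x$ is the point of $K$ nearest to $z$, $s=\dist(z,K)>0$, and $u$ is an outer unit normal of $K$ at $x$.

We use the local Steiner formula (see \citet[Section 4.2]{Sc14} for compact $K$ and \citet[Theorem 2.1]{HLW04} for closed $K$). It states that there are non-negative $\sigma$-finite measures $\Lambda_1,\dots,\Lambda_d$ on the set of such pairs $(x,u)$ for which
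\begin{equation}\label{eq:steiner}
\int_{\R^d\setminus K}f(z)\,dz=\sum_{k=1}^d\int\!\!\int_0^\infty f(x+su)\,s^{k-1}\,ds\,\Lambda_k(dx,du)
\end{equation}
holds for all Borel functions $f\geq0$. If $K$ is a polytope, we take
\begin{equation}\label{eq:faces}
\Lambda_k=\sum_{G}\cH^{d-k}|_G\otimes\cH^{k-1}|_{N_G},
\end{equation}
where $G$ runs over the faces of dimension $d-k$ and $N_G$ is the set of unit vectors in the normal cone of $K$ at $G$. In this case \eqref{eq:steiner} is just integration in polar coordinates in each normal cone.

With a triple $(k,x,u)$ we associate
\begin{equation}\label{eq:ra}
r:=x\cdot u,\qquad a:=1+\frac{r_+}{\sqrt k},\qquad\psi_{k,r}(s):=s^{k-1}e^{-rs-s^2/2}.
\end{equation}
Define a measure on quadruples $(k,x,u,s)$, $s>0$, by
\[
\Q(\{k\},dx,du,ds):=\psi_{k,r}(s)\,\phi_d(x)\,\Lambda_k(dx,du)\,ds.
\]
Since $\phi_d(x+su)=\phi_d(x)e^{-rs-s^2/2}$, formula \eqref{eq:steiner} says that the image of $\Q$ under $z=x+su$ is the law of $Z$ restricted to $\R^d\setminus K$. In particular, $\Q$ has total mass at most $1$, and
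\begin{equation}\label{eq:FQ}
F_K(t)=F_K(0)+\Q(s\leq t).
\end{equation}

The first lemma shows that $1/a$ is the scale on which $\psi_{k,r}$ varies. It is essential that its constant does not depend on $k$.

\begin{lemma}\label{lem:ray}
For all integers $j,k\geq1$, all $r\in\R$ and all $t\geq0$, with $a$ as in \eqref{eq:ra},
\[
|\psi_{k,r}^{(j-1)}(t)|\leq C_j\,a^j\int_0^\infty\frac{\psi_{k,r}(s)}{(1+a|s-t|)^2}\,ds.
\]
\end{lemma}

The second lemma shows that scales much finer than $1/L$ carry little mass.

\begin{lemma}\label{lem:tail}
For all $y\geq4L$, we have $\Q(a\geq1+y)\leq2e^{-y^2/8}$.
\end{lemma}

The factor $\sqrt d$ in \eqref{eq:Psi} comes from the third lemma. Its second inequality is needed only to avoid a logarithmic loss for $j=2$.

\begin{lemma}\label{lem:polar}
For every $R>0$ and every Borel function $g\geq0$,
\begin{equation}\label{eq:polar1}
\int1\{r\geq R\}\,g(s)\,d\Q\leq\frac{C\sqrt d}{R}\int_0^\infty g(s)\,ds.
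\end{equation}
Moreover,
\begin{equation}\label{eq:polar2}
\int r^2\,1\{r>0,\ rs\leq1\}\,d\Q\leq C\sqrt d.
\end{equation}
\end{lemma}

\section{Proof of Theorem \ref{thm:upper} and Corollaries \ref{cor:gmf}--\ref{cor:lr}}\label{sec:upper}

\subsection{Proof of Theorem \ref{thm:upper}}

By \eqref{eq:FQ},
\[
F_K(t)=F_K(0)+\sum_{k=1}^d\int\left(\int_0^t\psi_{k,r}(s)\,ds\right)\phi_d(x)\,\Lambda_k(dx,du).
\]
Lemma \ref{lem:ray} gives $\sup_{t\geq0}|\psi_{k,r}^{(j-1)}(t)|\leq C_ja^j\int_0^\infty\psi_{k,r}(s)\,ds$, and Lemma \ref{lem:tail} gives $\int a^j\,d\Q<\infty$ for every $j$. By dominated convergence, $F_K$ is infinitely differentiable on $[0,\infty)$ and
\begin{equation}\label{eq:deriv}
F_K^{(j)}(t)=\sum_{k=1}^d\int\psi_{k,r}^{(j-1)}(t)\,\phi_d(x)\,\Lambda_k(dx,du).
\end{equation}
Fix $t\geq0$. Applying Lemma \ref{lem:ray} in \eqref{eq:deriv} and splitting according to the size of $a$, we get
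\begin{equation}\label{eq:dyadic}
|F_K^{(j)}(t)|\leq C_j\sum_AA^jI_A,\qquad
I_A:=\int\frac{1\{A\leq a<2A\}}{(1+A|s-t|)^2}\,d\Q,
\end{equation}
where $A$ runs over $1,2,4,8,\dots$.

We always have $I_A\leq1$. If $a\geq A\geq2$, then $r=(a-1)\sqrt k\geq A/2$. Hence \eqref{eq:polar1} with $R=A/2$ and $g(s)=(1+A|s-t|)^{-2}$ yields $I_A\leq C\sqrt d/A^2$. This bound is trivial for $A=1$. Finally, if $A\geq8L$, then $A-1\geq A/2\geq4L$, and Lemma \ref{lem:tail} yields $I_A\leq2e^{-A^2/32}$. Inserting the three bounds into \eqref{eq:dyadic},
\[
|F_K^{(j)}(t)|\leq C_j+C_j\sum_{A<8L}\bigl(A^j\wedge\sqrt d\,A^{j-2}\bigr).
\]
The last sum is at most $C_jL^j$ for every $j$. For $j\geq3$, it is also at most $C_j\sqrt d\,L^{j-2}$. For $j=1$, it is also at most $\sum_A(A\wedge\sqrt d/A)\leq Cd^{1/4}$. Since $\Psi_j(d,m)\geq1$, this proves \eqref{eq:upper} for $j\neq2$. For $j=2$, it proves the bound $CL^2$, and it remains to show that
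\begin{equation}\label{eq:second}
|F_K''(t)|\leq C\sqrt d.
\end{equation}

The set $K^t$ is closed and convex, and $(K^t)^s=K^{t+s}$. Therefore
\begin{equation}\label{eq:shift}
F_K^{(j)}(t)=\cM_j(K^t),
\end{equation}
and it suffices to prove \eqref{eq:second} at $t=0$ for all $K\in\cK_{d,\infty}$. We have $\psi_{1,r}'(0)=-r$, $\psi_{2,r}'(0)=1$, and $\psi_{k,r}'(0)=0$ for $k\geq3$. If $r\geq1$, then $\int_0^{1/r}\psi_{k,r}(s)\,ds\geq e^{-3/2}r^{-k}/k$, so that for every $k$,
\[
|\psi_{k,r}'(0)|\leq Cr^2\int_0^{1/r}\psi_{k,r}(s)\,ds.
\]
If $r<1$, then $a\leq2$, and Lemma \ref{lem:ray} gives $|\psi_{k,r}'(0)|\leq C\int_0^\infty\psi_{k,r}(s)\,ds$. By \eqref{eq:deriv} and \eqref{eq:polar2},
\[
|F_K''(0)|\leq C+C\int r^2\,1\{r\geq1,\ rs\leq1\}\,d\Q\leq C\sqrt d.
\]
This proves \eqref{eq:second}, and hence the theorem.

\subsection{Proof of Corollaries \ref{cor:gmf} and \ref{cor:lr}}

By \eqref{eq:shift}, the supremum in Corollary \ref{cor:gmf} equals the left-hand side of \eqref{eq:lower} with $m=\infty$. Since $\Psi_j(d,\infty)=d^{(j-1)/2}$ for $j\geq2$, that corollary follows from Theorems \ref{thm:upper} and \ref{thm:lower}.

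For Corollary \ref{cor:lr}, put $K=\Sigma^{-1/2}(\Theta-\mu)\in\cK_{d,m}$. Then $T$ has the law of $\dist(Z,K)$, that is, $P(T\leq t)=F_K(t)$ for $t\geq0$. The two claims are the cases $j=1$ and $j=2$ of Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The proof has three steps. Step 1 constructs a random polytope with a large Gaussian perimeter. Step 2 shows that, on a short interval, $F_K$ grows much less than this perimeter would predict. Step 3 deduces that the higher derivatives of $F_K$ must be large.

In the first two steps, $\ell\geq3$ is an integer and $r$ is a fixed number with
\begin{equation}\label{eq:range}
1\leq r\leq\sqrt{d/\ell}.
\end{equation}
We set
\[
w:=1\wedge\frac{\sqrt d}{r^2},\qquad h:=\frac{\sqrt\ell}{4r},\qquad N:=\lceil1/\bar\Phi(r)\rceil.
\]
Then $1\leq N\bar\Phi(r)\leq2$. Since $\bar\Phi(r)\geq\phi_1(r+1)\geq e^{-2r^2}/\sqrt{2\pi}$, we also have
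\begin{equation}\label{eq:N}
N\leq\sqrt{2\pi}\,e^{2r^2}+1\leq e^{3r^2}.
\end{equation}

\subsection{Step 1: A random polytope and its perimeter}

Let $g_1,\dots,g_N$ be i.i.d.\ $N(0,I_d)$, independent of $Z$, and let
\[
K:=\{x\in\R^d:\ g_i\cdot x\leq r\sqrt d\ \text{ for }i=1,\dots,N\}.
\]
We claim that, for an absolute constant $c_*>0$,
\begin{equation}\label{eq:step1}
\E F_K'(0)\geq c_*rw.
\end{equation}

Almost surely, $K$ contains a neighborhood of the origin and the hyperplanes $H_i=\{x:g_i\cdot x=r\sqrt d\}$ are distinct. By \eqref{eq:faces} and \eqref{eq:deriv},
\[
F_K'(0)=\sum_{i=1}^N\int_{H_i\cap K}\phi_d\,d\cH^{d-1}.
\]
Let $\theta$ be a unit vector and write $\xi=g_1\cdot\theta$. If $\xi>0$, the ray in direction $\theta$ meets $H_1$ at distance $\rho=r\sqrt d/\xi$ from the origin, and the area element of $H_1$ there is $\rho^{d-1}(|g_1|/\xi)\,\cH^{d-1}(d\theta)$. Given $g_1$, the point $\rho\theta$ satisfies the other $N-1$ constraints with probability $\Phi(\xi)^{N-1}$. Moreover, $\xi\sim N(0,1)$ is independent of the component of $g_1$ orthogonal to $\theta$, whose expected norm is at least $c\sqrt d$. Integrating over $\theta$, we obtain
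\[
\E F_K'(0)\geq c\sqrt d\,N\int_0^\infty p_d\Bigl(\frac{r\sqrt d}{y}\Bigr)\phi_1(y)\,\Phi(y)^{N-1}\,\frac{dy}{y}.
\]
For $r\leq y\leq r+1/r$, we have
\[
N\phi_1(y)\geq e^{-3/2}\frac{\phi_1(r)}{\bar\Phi(r)}\geq e^{-3/2}r,\qquad
\Phi(y)^{N-1}\geq(1-\bar\Phi(r))^{1/\bar\Phi(r)}\geq\frac14.
\]
Restricting the integral to this interval and substituting $\rho=r\sqrt d/y$ gives
\[
\E F_K'(0)\geq cr\int_{\sqrt d-\sqrt d/(r^2+1)}^{\sqrt d}p_d(\rho)\,\frac{\sqrt d}{\rho}\,d\rho
\geq cr\int_{\sqrt d-w/2}^{\sqrt d}p_d(\rho)\,d\rho.
\]
Now \eqref{eq:step1} follows from Lemma \ref{lem:chi}.

\subsection{Step 2: Sublinear growth}

We claim that, for an absolute constant $C_*$,
\begin{equation}\label{eq:step2}
\E[F_K(h)-F_K(0)]=P(0<\dist(Z,K)\leq h)\leq C_*w\log\ell.
\end{equation}
We use the inequality
\begin{equation}\label{eq:mills}
\bar\Phi(y+v)\leq e^{-yv-v^2/2}\,\bar\Phi(y),\qquad y\in\R,\ v\geq0,
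\end{equation}
which follows by integrating $\phi_1(x+v)=e^{-xv-v^2/2}\phi_1(x)$ over $x\geq y$. Put
\[
Y:=\frac{r\sqrt d}{|Z|},\qquad U:=r(r-Y),\qquad\xi_i:=\frac{g_i\cdot Z}{|Z|}.
\]
Given $Z$, the $\xi_i$ are i.i.d.\ $N(0,1)$, and $Z$ violates the $i$th constraint exactly when $\xi_i>Y$. At the value corresponding to $|Z|=\rho$, the density of $U$ equals $\rho^2p_d(\rho)/(r^2\sqrt d)$. By Lemma \ref{lem:chi},
\begin{equation}\label{eq:densU}
\text{the density of $U$ is at most }C\sqrt d/r^2.
\end{equation}

\noindent{\bf Case 1:} $U\leq0$. Here $Y=r+|U|/r$. By the union bound and \eqref{eq:mills},
\begin{equation}\label{eq:case1}
P(\dist(Z,K)>0\mid Z)\leq N\bar\Phi(Y)\leq2e^{-|U|}.
\end{equation}

\noindent{\bf Case 2:} $U\geq1$. Here $|Z|\geq\sqrt d$ and $Y+1/r=r-v$, where $v:=(U-1)/r\in[0,r]$. Let $B$ be the number of indices $i$ with $\xi_i\geq Y+1/r$. Given $Z$, it is binomial with parameters $N$ and $q=\bar\Phi(r-v)$. By \eqref{eq:mills} with $y=r-v$,
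\[
Nq\geq\frac{\bar\Phi(r-v)}{\bar\Phi(r)}\geq e^{rv-v^2/2}\geq e^{(U-1)/2}.
\]
Since $\E[(B+1)^{-1}\mid Z]\leq1/(Nq)$, Markov's inequality gives
\begin{equation}\label{eq:few}
P(B<\ell\mid Z)\leq1\wedge\ell e^{-(U-1)/2}.
\end{equation}

On the event $\{B\geq\ell\}$, let $\bar g$ be the average of the $g_i$ over the first $\ell$ of these indices. Write $\bar g=\bar\xi Z/|Z|+\bar g^\perp$ with $\bar g^\perp\cdot Z=0$. The choice of indices depends only on $Z$ and the $\xi_i$. Conditionally on these variables, $\ell|\bar g^\perp|^2$ therefore has the $\chi^2_{d-1}$ distribution. By Chebyshev's inequality, $|\bar g^\perp|\leq2\sqrt{d/\ell}$ except with conditional probability at most $1/d$.

Suppose that $B\geq\ell$ and $|\bar g^\perp|\leq2\sqrt{d/\ell}$. The polytope $K$ lies in the half-space $\{x:\bar g\cdot x\leq Y|Z|\}$. Hence
\[
\dist(Z,K)\geq|Z|\,\frac{\bar\xi-Y}{\bar\xi+|\bar g^\perp|}
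\geq\sqrt d\,\frac{1/r}{r+2\sqrt{d/\ell}}\geq\frac{\sqrt\ell}{3r}>h.
\]
For the second inequality, note that the fraction is increasing in $\bar\xi$, that $\bar\xi\geq Y+1/r$, and that $Y+1/r\leq r$. The third inequality uses \eqref{eq:range}. Together with \eqref{eq:few}, this shows that
\begin{equation}\label{eq:case2}
P(\dist(Z,K)\leq h\mid Z)\leq\bigl(1\wedge\ell e^{-(U-1)/2}\bigr)+\frac1d.
\end{equation}

For $0<U<1$, we bound the conditional probability by $1$. Integrating over $U$ with the help of \eqref{eq:densU}, \eqref{eq:case1} and \eqref{eq:case2}, we find
\[
P(0<\dist(Z,K)\leq h)\leq\frac{C\sqrt d}{r^2}(5+2\log\ell)+\frac1d\leq\frac{C\sqrt d}{r^2}\log\ell,
\]
because $r^2\leq d$. The left-hand side is also at most $1$, and \eqref{eq:step2} follows.

\subsection{Step 3: From the first derivative to the $j$th}

Fix $j\geq1$, and let $M$ be the left-hand side of \eqref{eq:lower}. Choose an integer $\ell\geq3$, depending only on $j$, such that
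\begin{equation}\label{eq:ell}
8j^2C_*\frac{\log\ell}{\sqrt\ell}\leq\frac{c_*}{2}.
\end{equation}
Let $r:=L/\sqrt\ell$ if $j\geq2$, and $r:=(L\wedge d^{1/4})/\sqrt\ell$ if $j=1$.

If $r<1$, then $\Psi_j(d,m)\leq\ell^{j/2}$. A half-space whose boundary contains the origin has $F_K=\Phi$. Thus $M\geq\sup_{t\geq0}|\Phi^{(j)}(t)|>0$, and \eqref{eq:lower} holds.

Suppose now that $r\geq1$. Then \eqref{eq:range} holds, and $N\leq e^{3r^2}\leq e^{L^2}\leq m$ by \eqref{eq:N}. So the random polytope of Step 1 belongs to $\cK_{d,m}$. Since $F_K$ is non-decreasing, Lemma \ref{lem:markov} gives
\[
F_K'(0)\leq2j^2\left(\frac{F_K(h)-F_K(0)}{h}+Mh^{j-1}\right).
\]
Taking expectations and using \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:ell}, we obtain
\[
c_*rw\leq8j^2C_*\frac{\log\ell}{\sqrt\ell}\,rw+2j^2Mh^{j-1}\leq\frac{c_*}{2}rw+2j^2Mh^{j-1}.
\]
Consequently,
\[
M\geq c_jr^jw=c_jr^{j-2}(r^2\wedge\sqrt d)\geq c_j\Psi_j(d,m),
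\]
where the last inequality follows from the choice of $r$. This proves \eqref{eq:lower}.

\section{Proof of lemmas}\label{sec:prooflem}

\begin{proof}[Proof of Lemma \ref{lem:ray}]
Write $\psi=\psi_{k,r}$, and regard it as an entire function. Let $s_0$ be the positive solution of $s_0(r+s_0)=k$, and put
\[
b:=\max\{1,\sqrt k/s_0\}.
\]
If $r\leq0$, then $s_0\geq\sqrt k$, so that $a=b=1$. If $r>0$, then $s_0\leq\sqrt k$, so that $\sqrt k/s_0=(r+s_0)/\sqrt k$ lies between $r/\sqrt k$ and $a$. In both cases,
\begin{equation}\label{eq:ab}
a/2\leq b\leq a.
\end{equation}
For complex $z$, let $\zeta=(z-s_0)/s_0$. The equation for $s_0$ gives
\begin{equation}\label{eq:factor}
\frac{\psi(z)}{\psi(s_0)}=P_k(\zeta)\,e^{-(z-s_0)^2/2},\qquad
P_k(\zeta):=\bigl[(1+\zeta)e^{-\zeta}\bigr]^{k-1}e^{-\zeta}.
\end{equation}

\paragraph{Upper bound near $t$.}
Let $|z-t|\leq1/(20b)$, and put $\tau=t/s_0\geq0$. Since $bs_0\geq\sqrt k$,
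\begin{equation}\label{eq:disc}
|1+\zeta-\tau|\leq\frac{1}{20\sqrt k}.
\end{equation}
We claim that
\begin{equation}\label{eq:Pk}
|P_k(\zeta)|\leq Ce^{-c\sqrt k\,|\tau-1|}.
\end{equation}
If $\tau\leq1/2$, then \eqref{eq:disc} gives $|e^{-\zeta}|\leq e^{1.05}$ and
\[
|(1+\zeta)e^{-\zeta}|\leq(\tau+0.05)e^{1.05-\tau}\leq0.55\,e^{0.55}<0.96.
\]
Hence $|P_k(\zeta)|\leq Ce^{-ck}$, which implies \eqref{eq:Pk}.

If $\tau>1/2$, write $\zeta=\xi+i\eta$ with $\xi,\eta$ real. By \eqref{eq:disc}, $1+\xi\geq0.45$ and $k\eta^2\leq1/400$. Therefore
\[
|1+\zeta|^{k-1}\leq(1+\xi)^{k-1}\exp\Bigl(\frac{k\eta^2}{2(1+\xi)^2}\Bigr)\leq C(1+\xi)^k.
\]
Since $\xi-\log(1+\xi)\geq c(\xi^2\wedge|\xi|)$ for $\xi>-1$, it follows that
\[
|P_k(\zeta)|\leq C\exp\bigl(-ck(\xi^2\wedge|\xi|)\bigr).
\]
Finally, $k(\xi^2\wedge|\xi|)\geq\sqrt k\,|\xi|-1\geq\sqrt k\,|\tau-1|-2$. This proves \eqref{eq:Pk}.

Because $|z-t|\leq1$, we also have $|e^{-(z-s_0)^2/2}|\leq Ce^{-|t-s_0|}$. Put $D:=b|t-s_0|$, which is the larger of $|t-s_0|$ and $\sqrt k\,|\tau-1|$. By \eqref{eq:factor} and \eqref{eq:Pk}, $|\psi(z)|\leq C\psi(s_0)e^{-cD}$ on the disc $|z-t|\leq1/(20b)$. Cauchy's estimate now yields
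\begin{equation}\label{eq:cauchy}
|\psi^{(j-1)}(t)|\leq C_j\,b^{j-1}\psi(s_0)\,e^{-cD}.
\end{equation}

\paragraph{Lower bound near $s_0$.}
Let $s_0\leq s\leq s_0+1/b$. The corresponding $\zeta$ lies in $[0,1/\sqrt k]$. Using $(1+\zeta)e^{-\zeta}\geq e^{-\zeta^2/2}$ in \eqref{eq:factor}, we get $\psi(s)\geq e^{-2}\psi(s_0)$. Moreover, $a|s-t|\leq2(D+1)$ by \eqref{eq:ab}. Hence
\begin{equation}\label{eq:mass}
\int_0^\infty\frac{\psi(s)}{(1+a|s-t|)^2}\,ds\geq\frac{e^{-2}\psi(s_0)}{b\,(3+2D)^2}.
\end{equation}
The lemma follows from \eqref{eq:cauchy}, \eqref{eq:mass}, $b\leq a$ and $e^{-cD}(3+2D)^2\leq C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
On the event $\{a\geq1+y\}$, the point $z=x+su$ satisfies
\begin{equation}\label{eq:far}
z\cdot u=r+s\geq y\sqrt k.
\end{equation}
We use the exponential Markov bound $P(\chi_k^2\geq v)\leq2^{k/2}e^{-v/4}$.

Suppose first that $L=\sqrt d$. By \eqref{eq:far} and $y^2\geq16d$,
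\[
\Q(a\geq1+y)\leq P(|Z|\geq y)\leq2^{d/2}e^{-y^2/4}\leq e^{-y^2/8}.
\]

Suppose next that $L=\sqrt{\log m}$. Then $K$ is a polytope and $\Lambda_k$ is given by \eqref{eq:faces}. A face $G$ of dimension $d-k$ is determined by its affine hull, which is the intersection of $k$ of the bounding hyperplanes. So there are at most $m^k$ such faces. Let $\Pi_G$ be the orthogonal projection onto the $k$-dimensional linear subspace orthogonal to the affine hull of $G$. This subspace contains $N_G$. Thus, on the part of $\Q$ coming from $G$, inequality \eqref{eq:far} forces $|\Pi_Gz|^2\geq ky^2$. Since $|\Pi_GZ|^2$ has the $\chi_k^2$ distribution,
\[
\Q(a\geq1+y)\leq\sum_{k\geq1}m^kP(\chi_k^2\geq ky^2)\leq\sum_{k\geq1}\bigl(\sqrt2\,m\,e^{-y^2/4}\bigr)^k.
\]
From $y^2\geq16\log m$ and $m\geq3$, we get $\sqrt2\,m\leq m^2\leq e^{y^2/8}$ and $e^{-y^2/8}\leq1/9$. The last sum is therefore at most $2e^{-y^2/8}$.
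\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:polar}]
Both $r$ and $s$ are functions of $z=x+su$. The left-hand sides of \eqref{eq:polar1} and \eqref{eq:polar2} are thus expectations with respect to $Z$, restricted to $\{Z\notin K\}$. We condition on the direction $\theta=Z/|Z|$, after which $|Z|$ still has density $p_d$.

Let $f(\rho):=\dist(\rho\theta,K)$ for $\rho>0$. This function is convex. On $\{f>0\}$ it is continuously differentiable with $f'(\rho)=\theta\cdot u$. At the point $z=\rho\theta$, we therefore have
\[
s=f(\rho),\qquad r=r(\rho):=\rho f'(\rho)-f(\rho).
\]
The set $I:=\{\rho:f(\rho)>0,\ f'(\rho)>0\}$ is an interval, possibly empty, on which $f$ is strictly increasing. It contains every $\rho$ with $f(\rho)>0$ and $r(\rho)>0$. For such $\rho$, Lemma \ref{lem:chi} gives
\begin{equation}\label{eq:key}
r(\rho)\,p_d(\rho)\leq\rho f'(\rho)\,p_d(\rho)\leq C\sqrt d\,f'(\rho).
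\end{equation}
Consequently,
\[
\int_I1\{r(\rho)\geq R\}\,g(f(\rho))\,p_d(\rho)\,d\rho
\leq\frac{C\sqrt d}{R}\int_Ig(f(\rho))f'(\rho)\,d\rho
\leq\frac{C\sqrt d}{R}\int_0^\infty g(s)\,ds.
\]
Averaging over $\theta$ proves \eqref{eq:polar1}.

For \eqref{eq:polar2}, let $J:=\{\rho\in I:r(\rho)>0,\ r(\rho)f(\rho)\leq1\}$. The function $r(\rho)$ is non-decreasing on $I$. Indeed, if $\rho<\rho_1$, convexity gives $f(\rho_1)-f(\rho)\leq(\rho_1-\rho)f'(\rho_1)$, and so
\[
r(\rho_1)-r(\rho)\geq\rho\,(f'(\rho_1)-f'(\rho))\geq0.
\]
Hence, for every $\rho_1\in J$,
\[
\int_{J\cap(0,\rho_1]}r(\rho)f'(\rho)\,d\rho\leq r(\rho_1)f(\rho_1)\leq1.
\]
It follows that $\int_Jr(\rho)f'(\rho)\,d\rho\leq1$. By \eqref{eq:key}, $\int_Jr(\rho)^2p_d(\rho)\,d\rho\leq C\sqrt d$, and averaging over $\theta$ proves \eqref{eq:polar2}.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{The chi density}

\begin{lemma}\label{lem:chi}
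Let $d\geq2$. For all $\rho>0$, we have $\rho\,p_d(\rho)\leq C\sqrt d$ and $\rho^2p_d(\rho)\leq Cd$. For $\sqrt d-1/2\leq\rho\leq\sqrt d$, we have $p_d(\rho)\geq c$.
\end{lemma}

\begin{proof}
Recall that $p_d(\rho)=\rho^{d-1}e^{-\rho^2/2}/(2^{d/2-1}\Gamma(d/2))$. Stirling's formula gives $c\leq p_d(\sqrt d)\leq C$. The function $\rho\,p_d(\rho)$ is largest at $\rho=\sqrt d$, which gives the first bound. The function $\rho^2p_d(\rho)$ is largest at $\rho=\sqrt{d+1}$, so the second bound follows from the first. The third holds because $(\log p_d)'(\rho)=(d-1-\rho^2)/\rho\leq2$ on the stated interval.
\end{proof}

\subsection{An interpolation inequality}

\begin{lemma}\label{lem:markov}
Let $j\geq1$, $h>0$ and $f\in C^j[0,h]$. Then
\[
|f'(0)|\leq2j^2\Bigl(h^{-1}\sup_{[0,h]}|f-f(0)|+h^{j-1}\sup_{[0,h]}|f^{(j)}|\Bigr).
\]
\end{lemma}

\begin{proof}
The case $j=1$ is trivial. For $j\geq2$, let $q$ be the Taylor polynomial of $f-f(0)$ at $0$ of degree $j-1$. Then $q'(0)=f'(0)$, and
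\[
\sup_{[0,h]}|q|\leq\sup_{[0,h]}|f-f(0)|+h^j\sup_{[0,h]}|f^{(j)}|.
\]
It remains to apply A.~A.~Markov's inequality for polynomials of degree at most $j-1$, namely $\sup_{[0,h]}|q'|\leq2(j-1)^2h^{-1}\sup_{[0,h]}|q|$.
\end{proof}

\end{document}
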